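# A short proof that level sets of reaction–diffusion fronts are Lipschitz graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** K. Wang proved that the level sets of entire solutions of bistable and combustion equations are globally Lipschitz graphs in the time direction. We give a short proof that uses only the maximum principle, the Harnack inequality and interior estimates. It compares the solution with its own translates. It needs less regularity of the nonlinearity and covers exactly those nonlinearities for which the statement near the state 1 is true. For solutions connecting 0 and 1, the same method gives the optimal Lipschitz constant.

## 1. Introduction

Throughout, a *solution* is a classical solution of
$$
u_t-\Delta u=f(u),\qquad 0<u<1\quad\text{in }\mathbb R^n\times\mathbb R. \tag{1}
$$

### Known results

Wang [W] uses the following hypotheses on $f$.

- **(F1)** $f$ is Lipschitz on $[0,1]$, is $C^{1,\alpha}$ near $0$ and $1$, and $f(0)=f(1)=0$.
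- **(F2)** $f'(1)<0$.
- **(F3)** $\int_0^1f>0$.
- **(F4)** For some $\theta\in(0,1)$, $f>0$ on $(\theta,1)$, and either $f\equiv0$ on $(0,\theta)$, or $f<0$ on $(0,\theta)$ and $f'(0)<0$.

His main result has two parts. The *half Lipschitz property* [W, Theorem 1.1] gives $b_0>0$ such that, if $\sup_xu(x,t)=1$ for all $t$, then $\{u=\lambda\}$ is a globally Lipschitz graph $\{t=h_\lambda(x)\}$ for every $\lambda\in[1-b_0,1)$. The *full Lipschitz property* [W, Theorem 1.2] extends this to every $\lambda\in(0,1)$, provided that (F1)–(F4) hold and
$$
u(p)\to0\quad\text{uniformly as }\operatorname{dist}\big(p,\{u\ge1-b_0\}\big)\to\infty. \tag{H}
$$
Here $p=(x,t)$, and the distance is taken in space-time.

The proof in [W] is the only one I know. For the first part, it constructs a smooth graph near a level set, solves a Dirichlet problem for the linearized equation above that graph, and estimates the solution with boundary barriers. An infinite iteration, which uses the Hölder continuity of $f'$, shows that this solution is comparable to $1-u$. Widder's representation of positive caloric functions and the Radon–Nikodym theorem then transfer its monotonicity to $u$. The second part is deduced from the first by sliding in time, followed by a maximum principle for the derivatives of $u$.

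Monotonicity in time alone was known earlier for invasion fronts [BH], bistable transition fronts [GH], and ignition solutions of bounded width [Z].

### Results

We assume only the following.

- **(F)** $f$ is Lipschitz on $[0,1]$ and $C^1$ near $1$, with $f(0)=f(1)=0$ and $f'(1)<0$.
- **(I)** $G(s):=\int_s^1f>0$ for every $s\in[0,1)$.

Conditions (F1)–(F4) imply both. Indeed, $G>0$ on $[\theta,1)$ and $G\ge G(0)>0$ on $[0,\theta]$. They also imply that $f$ is nonincreasing near $0$.

**Theorem 1.** *Assume (F) and (I). There are $b_0\in(0,1)$ and $a,L>0$, depending only on $n$ and $f$, such that every solution satisfies*
$$
u_t\ge a(1-u),\qquad|\nabla u|\le Lu_t\qquad\text{in }\{u\ge1-b_0\}. \tag{2}
$$
*If $\sup u=1$, then for every $\lambda\in[1-b_0,1)$ the set $\{u=\lambda\}$ is the graph of an $L$-Lipschitz function $h_\lambda:\mathbb R^n\to\mathbb R$.*

**Theorem 2.** *Assume also that $f$ is nonincreasing near $0$. Let $u$ be a solution with $\sup u=1$ that satisfies (H). Then $u_t>0$, and for every $\lambda\in(0,1)$ the set $\{u=\lambda\}$ is the graph of a Lipschitz function $h_\lambda:\mathbb R^n\to\mathbb R$. The Lipschitz constant is bounded in terms of $n$ and $f$ only.*

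**On hypothesis (I).** Theorem 1.1 of [W] is printed with (F1)–(F3) only, but its proof uses the planar front speed, which is introduced there under (F4). Under (F1)–(F3) alone the statement is false. Proposition 5 gives a counterexample and shows that the conclusion fails *whenever* (I) fails. So Theorem 1 contains Wang's statement for every $f$ for which that statement is true. Condition (I) is the known criterion for invasion by the state $1$; see [HR, §2] and the references there.

### What is new

The main contribution is the proof of Theorem 1. Invasion and the maximum principle give one inequality between $u$ and its translates, namely (3) below. This inequality bounds the logarithmic derivatives of $1-u$ and also forces the sign of the time derivative. No auxiliary boundary value problem, iteration of barriers or representation theorem is needed. Theorem 2 follows from the same two lemmas by a single sliding argument, without using (2).

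The proofs occupy Sections 2–4 and use no result of [W]. Section 5 contains complements, including the sharp Lipschitz constant. That bound gives Wang's minimal speed theorem without his blow-down analysis. We do not treat his description of the blow-down limits themselves.

Several ingredients are borrowed. Lemma A is a form of the spreading lemma of Aronson and Weinberger [AW] and plays the role of [W, Lemma 2.6]. Normalizing $1-u$ by its value at a point also occurs in [W]. Lemma B and Section 4 follow the sliding method as used in [BHM, BH]. Extremizing a logarithmic derivative is a familiar device for exponential tails of fronts; see for example [H1].

## 2. Two lemmas

Write $\mathcal H=\partial_t-\Delta$ and $u^\nu=u(\cdot+\nu)$ for $\nu\in\mathbb R^{n+1}$. Let $\Lambda$ be the Lipschitz constant of $f$. Fix $\delta\in(0,\frac12)$ such that $f$ is positive and nonincreasing on $[1-\delta,1)$.

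Besides the comparison principle, we use three textbook facts [L].

* **Interior estimates.** Consider functions $v$ on $\mathbb R^{n+1}$, each solving an equation $\mathcal Hv=\phi(v)$ with $\phi(0)=0$ and $\operatorname{Lip}\phi\le\Lambda$. A locally uniformly bounded family of such functions is precompact in $C^{2,1}_{\rm loc}$. In particular, solutions of (1) are globally Lipschitz. We pass to subsequences without comment.
* **Harnack inequality.** If $v\ge0$ and $|\mathcal Hv|\le\Lambda v$ in $\mathbb R^{n+1}$, and $K\subset\{t<0\}$ is compact, then $\sup_{p+K}v\le C(n,\Lambda,K)\,v(p)$. In particular, $v(0)=0$ implies $v=0$ for $t\le0$.
* **Strong maximum principle.** If $\mathcal Hz\le0$ in an open set $D$ and $z$ attains its maximum over $D$ at $p$, then $z$ is constant on every segment in $D$ that starts at $p$ and runs backward in time.

We also record an elementary observation. Suppose $f>0$ on $[q,1)$. Then:

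**(L)** *If $\mathcal HU=f(U)$ and $q\le U\le1$ in $\mathbb R^{n+1}$, then $U\equiv1$. Hence for each $\varepsilon>0$ there is $\rho$ such that any solution with $u\ge q$ on a space-time ball of radius $\rho$ satisfies $u\ge1-\varepsilon$ at its centre.*

For the first claim, compare $U$ with the solution of $\zeta'=f(\zeta)$, $\zeta(-k)=q$, and let $k\to\infty$. The second follows from the first by compactness.

**Lemma A (invasion).** *There are $b\in(0,\delta)$ and $c>0$, and for each $\varepsilon>0$ a time $T_\varepsilon>0$, such that every solution satisfies*
$$
u(x,t)\ge1-b\ \Longrightarrow\ u(x+y,t+s)\ge1-\varepsilon\quad\text{for } s\ge T_\varepsilon,\ |y|\le cs .
$$

*Proof.* By (I), we can choose $q\in(1-\delta,1)$ with $G(q)<\min_{[0,1-\delta]}G$. Then $\int_s^qf>0$ for $0\le s<q$, and $f(q)>0$. So the mean value of $f$ on $[s,q]$ is bounded below by a constant $2\eta>0$. Solve
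$$
\psi''+f(\psi)=\eta,\qquad\psi(0)=q,\quad\psi'(0)=0 .
$$
We have $\psi''(0)<0$ and $(\psi')^2=2\int_\psi^q(f-\eta)\ge2\eta(q-\psi)$. Hence $\psi$ decreases from $q$ to $0$ on a finite interval $[0,\ell]$. Extend it by $q$ on the left and by $0$ on the right.

Put $R=(n+1)\|\psi'\|_\infty/\eta$ and $c=1/R$, and let $\underline u(x,t)=\psi(|x|-R-2ct)$ for $t\ge0$. Where $0<\underline u<q$,
$$
\mathcal H\underline u-f(\underline u)=\Big(2c+\frac{n-1}{|x|}\Big)|\psi'|-\eta\le0 .
$$
The constants $q$ and $0$ are subsolutions, the junction with $q$ is $C^1$, and the corner at the level $0$ is convex. So $\underline u$ is a weak subsolution.

Translate the given point to $(0,1)$. By the Harnack inequality for $1-u$, there is $b\in(0,\delta)$ such that $u(0,1)\ge1-b$ implies $u(\cdot,0)\ge q$ on $B_{R+\ell}$. Then $u\ge\underline u$ for $t\ge0$, so $u\ge q$ in the cone $\{|x|\le2ct\}$. The points $(y,1+s)$ with $|y|\le cs$ lie in this cone, and their distance from its boundary tends to infinity uniformly as $s\to\infty$. Now apply (L). ∎

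**Lemma B (comparison with a translate).** *Let $u$ be a solution, let $\nu\in\mathbb R^{n+1}$ have positive time component, and let $\Omega\subset\mathbb R^{n+1}$ be any open set. Suppose that $u\le u^\nu$ on $\partial\Omega$ and that $f(u)\le f(u^\nu)$ in $\Omega\cap\{u>u^\nu\}$. Then $u\le u^\nu$ in $\Omega$.*

*Proof.* Let $z=(u-u^\nu)^+$ in $\Omega$ and $z=0$ elsewhere. This function is bounded and Lipschitz. Suppose $M=\sup z>0$, and choose $p_k$ with $z(p_k)\to M$. Let $U$ and $Z$ be limits of $u(p_k+\cdot)$ and $z(p_k+\cdot)$.

Then $Z\le M=Z(0)$. In the open set $D=\{Z>0\}$ we have $Z=U-U^\nu$ and $\mathcal HZ=f(U)-f(U^\nu)\le0$. By the strong maximum principle, $Z=M$ along the ray $\{-s\nu:s\ge0\}$ as long as the ray stays in $D$. By continuity it never leaves $D$. Thus $U(-j\nu)=U(0)+jM$ for all $j\in\mathbb N$, which contradicts $U\le1$. ∎

## 3. Proof of Theorem 1

Put $w=1-u$ and $m=-f'(1)>0$. Take $b$ and $c$ from Lemma A, and let $T=\max\{T_b,1/c\}$.

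**Step 1: the key inequality.** Let $\nu=(y,T)$ with $|y|\le1$, and let $\Omega=\{u>1-b\}$. Lemma A gives $u^\nu\ge1-b$ on $\overline\Omega$. So $u\le u^\nu$ on $\partial\Omega$, and in $\Omega$ both functions take values where $f$ is nonincreasing. Lemma B yields
$$
w(x+y,t+T)\le w(x,t)\qquad\text{whenever } w(x,t)<b,\ |y|\le1. \tag{3}
$$

**Step 2: bounded logarithmic derivatives.** Suppose $w(p)<b$. By (3), $w(p+(0,jT))\le w(p)$ for all $j\in\mathbb N$. Any compact set $K\subset\mathbb R^{n+1}$ lies in $\{t<jT\}$ for some $j$, so the Harnack inequality gives
$$
\sup_{p+K}w\le C_K\,w(p).
$$
With $\varepsilon=w(p)$, the normalized function $W=w(p+\cdot)/\varepsilon$ solves
$$
\mathcal HW=-\varepsilon^{-1}f(1-\varepsilon W). \tag{4}
$$
The right side is $\Lambda$-Lipschitz in $W$ and vanishes at $W=0$. So the family of these functions, over all solutions and all such $p$, is precompact in $C^{2,1}_{\rm loc}$. In particular,
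$$
|\nabla w|+|w_t|\le Cw\quad\text{in }\{w<b\},\qquad C=C(n,f). \tag{5}
$$

**Step 3: the sign of the time derivative.** Let
$$
\sigma=\lim_{\varepsilon\downarrow0}\ \sup\Big\{\frac{w_t(p)}{w(p)}:\ u\text{ a solution},\ w(p)<\varepsilon\Big\}.
$$
Solutions independent of $x$ show that these sets are nonempty, and $\sigma$ is finite by (5). We claim that $\sigma<0$.

Choose solutions $u_k=1-w_k$ and points $p_k$ with $w_k(p_k)\to0$ and $\partial_tw_k(p_k)/w_k(p_k)\to\sigma$. By Step 2, the functions $w_k(p_k+\cdot)/w_k(p_k)$ converge to some $W\ge0$. By (4),
$$
\mathcal HW=-mW,\qquad W(0)=1,\qquad W_t(0)=\sigma .
$$
Step 2 also shows that $w_k(p_k+p)\to0$ for each fixed $p$. Hence $W_t\le\sigma W$ everywhere, and the inequality in (3) holds for $W$ at every point.

The nonnegative function $\sigma W-W_t$ solves the same linear equation as $W$ and vanishes at the origin. It therefore vanishes for $t\le0$, which gives $W(0,-T)=e^{-\sigma T}$. If $\sigma\ge0$, then (3) gives
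$$
W(y,0)\le W(0,-T)\le1=W(0,0)\qquad\text{for }|y|\le1 .
$$
Thus $\Delta W(0)\le0$, and $\sigma=\Delta W(0)-m<0$, a contradiction. This proves the claim.

By the definition of $\sigma$, there is $b_0\in(0,b)$ such that every solution satisfies $w_t\le\frac\sigma2w$ in $\{w\le b_0\}$. Together with (5), this is (2) with $a=-\sigma/2$ and $L=C/a$.

**Step 4: the graphs.** Let $\lambda\in[1-b_0,1)$ and $\Gamma=\{(y,s):s>L|y|\}$. By (2), $\partial_\nu u>0$ on $\{u\ge\lambda\}$ for every $\nu\in\Gamma$. Hence
$$
u(p)\ge\lambda\ \Rightarrow\ u>\lambda\text{ on }p+\Gamma,\qquad\quad u(p)\le\lambda\ \Rightarrow\ u<\lambda\text{ on }p-\Gamma .
$$
Points of the first kind exist because $\sup u=1$, and points of the second kind exist by (L). Every line $\{x\}\times\mathbb R$ meets both cones, so it meets $\{u=\lambda\}$. No two points of $\{u=\lambda\}$ differ by an element of $\Gamma$. So this set is the graph of an $L$-Lipschitz function on $\mathbb R^n$. ∎

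## 4. Proof of Theorem 2

Decrease $\delta$ so that $f$ is also nonincreasing on $[0,\delta]$, keeping $b$, $c$ and $b_0$ as before.

**Step 1: two consequences of the lemmas.** First, for any $\nu$ with positive time component,
$$
\text{if }u>u^\nu\text{ somewhere, then at some point }\ u>u^\nu,\ \ u\ge\delta,\ \ u^\nu\le1-\delta. \tag{6}
$$
Otherwise, wherever $u>u^\nu$, the two values would both lie in $[0,\delta]$ or both lie in $[1-\delta,1]$. Lemma B with $\Omega=\mathbb R^{n+1}$ would then give $u\le u^\nu$ everywhere.

Second, fix $\nu=(\xi,1)$ with $|\xi|<c$. For each $\varepsilon>0$ there is $\tau_\varepsilon$ such that
$$
u(p)>\varepsilon\ \Longrightarrow\ u(p+\tau\nu)\ge1-\varepsilon\quad\text{for all }\tau\ge\tau_\varepsilon. \tag{7}
$$
Indeed, by (H), such a point $p$ lies within a distance $d=d(\varepsilon)$ of a point $p'$ with $u(p')\ge1-b_0>1-b$. Write $p+\tau\nu-p'=(y,s)$. Then $s\ge\tau-d$ and $|y|\le|\xi|\tau+d$, so Lemma A applies at $p'$ once $\tau$ is large.

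Property (7) passes to any limit $U$ of translates of $u$. Applying it at $p$, and in contrapositive form at $p-\tau\nu$, we get
$$
0<U(p)<1\ \Longrightarrow\ U(p+\tau\nu)\to1\ \text{ and }\ U(p-\tau\nu)\to0\quad\text{as }\tau\to+\infty. \tag{8}
$$

**Step 2: sliding.** Call $\tau>0$ *bad* if $u>u^{\tau\nu}$ somewhere. By (6), and by (7) with $\varepsilon=\delta/2$, the set of bad numbers is bounded. Suppose it is nonempty, and let $\tau_*>0$ be its supremum. By continuity, $u\le u^{\tau_*\nu}$.

Take bad numbers $\tau_k\to\tau_*$ and points $p_k$ given by (6) for the vectors $\tau_k\nu$. A limit $U$ of $u(p_k+\cdot)$ satisfies
$$
U\le U^{\tau_*\nu},\qquad U(0)=U^{\tau_*\nu}(0)\in[\delta,1-\delta].
$$
By the Harnack inequality, $U^{\tau_*\nu}-U=0$ for $t\le0$. So $U(-j\tau_*\nu)=U(0)$ for all $j\in\mathbb N$, which contradicts (8).

Thus no $\tau$ is bad, and $u_t+\xi\cdot\nabla u\ge0$ whenever $|\xi|<c$. That is,
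$$
u_t\ge c|\nabla u|\quad\text{in }\mathbb R^{n+1}. \tag{9}
$$

**Step 3: the graphs.** By (8) with $U=u$ and $\xi=0$, each function $u(x,\cdot)$ tends to $0$ at $-\infty$ and to $1$ at $+\infty$. The Harnack inequality holds for the nonnegative difference quotients of $u$ in time, and hence for their limit $u_t$. If $u_t(x,t)=0$, then $u(x,\cdot)$ would be a positive constant on $(-\infty,t]$, which is impossible. So $u_t>0$.

By the implicit function theorem, each level set is the graph of a $C^1$ function $h_\lambda$ on $\mathbb R^n$. By (9), $|\nabla h_\lambda|=|\nabla u|/u_t\le1/c$. ∎

**Remark.** Hypothesis (H) does not depend on which admissible $b_0$ is used. Suppose that $f>0$ on $[\lambda,1)$ and that $\{u\ge\lambda\}$ is a Lipschitz epigraph. Each of its points lies within a bounded distance of a ball of any prescribed radius contained in it. By (L), the set is at finite Hausdorff distance from $\{u\ge\lambda'\}$ for every $\lambda'\in(\lambda,1)$. So (H) with our constant is equivalent to (H) with the constant of [W].

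## 5. Complements

Nothing in this section is needed for Theorems 1 and 2.

### The sharp constant

Under (F1)–(F4), there is a unique speed $\kappa_*>0$ for which
$$
-g''+\kappa_*g'=f(g),\qquad g'>0,\qquad g(-\infty)=0,\quad g(+\infty)=1
$$
has a solution, and $g$ is unique up to translation [AW, FM].

We use only uniqueness, whose proof for Lipschitz $f$ we recall. For two such profiles with speeds $c_1,c_2$, the functions $P_i=g_i'\circ g_i^{-1}$ tend to zero at $0$ and $1$ and satisfy $P_i'=c_i-f/P_i$. Put $\mu(s)=\exp\big(-\int_\theta^s f/(P_1P_2)\big)\in(0,1]$. Then $(\mu(P_1-P_2))'=(c_1-c_2)\mu$. Integration gives $c_1=c_2$, and then $P_1=P_2$.

**Theorem 3.** *Assume (F1)–(F4), and let $u$ be as in Theorem 2. Then*
$$
\inf_{\{\nabla u\ne0\}}\frac{u_t}{|\nabla u|}=\kappa_* .
$$
*In particular, every $h_\lambda$ is $\kappa_*^{-1}$-Lipschitz. Planar fronts attain this constant.*

In [W] the constant $\kappa_*^{-1}$ is obtained for blow-down limits of level sets. Theorem 3 is a pointwise counterpart of Hamel's theorem that bistable transition fronts have mean speed $\kappa_*$ [H2]. For fronts built from finitely many planar waves, monotonicity in a space-time cone appears in [GW, Theorem 2.1].

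*Proof.* We have $\nabla u\not\equiv0$, since otherwise $f(u)=u_t>0$ would hold for values of $u$ near $0$. So the infimum $\gamma$ is finite, and $\gamma\ge c$ by (9).

Choose $\nu_k=(\xi_k,1)$ with $|\xi_k|\downarrow\gamma$ such that $\partial_{\nu_k}u<0$ somewhere. Then choose $\tau_k\downarrow0$ such that $u>u^{\tau_k\nu_k}$ somewhere, and take points $p_k$ from (6). In the limit, $\nu_k\to\nu=(\xi,1)$ and $u(p_k+\cdot)\to U$, where
$$
|\xi|=\gamma,\qquad U_t\ge\gamma|\nabla U|,\qquad U(0)\in[\delta,1-\delta],\qquad\partial_\nu U(0)\le0 .
$$
So $\partial_\nu U$ is nonnegative and vanishes at the origin. The Harnack inequality for difference quotients shows that it vanishes for $t\le0$. There,
$$
\gamma|\nabla U|\le U_t=-\xi\cdot\nabla U\le\gamma|\nabla U| .
$$
Equality in the Cauchy–Schwarz inequality gives $(\nabla U,U_t)=|\nabla U|\,(-\xi/\gamma,\gamma)$. Hence $U=\tilde g(\gamma t-x\cdot\xi/\gamma)$ for $t\le0$, with $\tilde g$ nondecreasing. By uniqueness for the Cauchy problem, this holds for all $t$.

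By (8) in the time direction, $\tilde g(-\infty)=0$ and $\tilde g(+\infty)=1$. As in Step 3 of Section 4, $\tilde g'>0$. So $\tilde g$ is a planar front with speed $\gamma$, and $\gamma=\kappa_*$. ∎

### Travelling waves

The next statement recovers Theorems 1.3, 1.4 and 1.8 of [W], the first with the same correction (I).

**Corollary 4.** *Assume (F) and (I). Let $\kappa>0$, and let $0<v<1$ solve $-\Delta v+\kappa\partial_nv=f(v)$ in $\mathbb R^n$, with $\sup v=1$.*

1. *For $\lambda\in[1-b_0,1)$, the set $\{v=\lambda\}$ is a globally Lipschitz graph in the $x_n$ direction.*
2. *Suppose that (F1)–(F4) hold and that $v(x)\to0$ uniformly as $\operatorname{dist}(x,\{v\ge1-b_0\})\to\infty$. Then $\kappa\ge\kappa_*$, and for every $\lambda\in(0,1)$ the level set is such a graph, with Lipschitz constant at most $\sqrt{\kappa^2/\kappa_*^2-1}$. If $\kappa=\kappa_*$, then $v$ is a translate of $g(x_n)$.*

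*Proof.* Apply the theorems to $u(x,t)=v(x+\kappa te_n)$, which satisfies (H) in case 2. The level set of $v$ is $\{x_n=\kappa h_\lambda(x',0)\}$. In case 2 we obtain $\partial_nv>0$ and $\kappa\,\partial_nv\ge\kappa_*|\nabla v|$. Hence $\kappa\ge\kappa_*$ and
$$
|\nabla_{x'}v|\le\sqrt{\kappa^2/\kappa_*^2-1}\;\partial_nv .
$$
If $\kappa=\kappa_*$, then $v$ depends only on $x_n$ and increases from $0$ to $1$, so it is a translate of $g$. ∎

### Condition (I) is necessary

**Proposition 5.** *If (F) holds and (I) fails, then (1) has a solution that is independent of $t$ and has supremum $1$. None of its level sets is a graph $\{t=h(x)\}$ over $\mathbb R^n$. This occurs for a polynomial $f$ satisfying (F1)–(F3).*

*Proof.* Since $G>0$ just below $1$, it has a largest zero $s_0$ in $[0,1)$. Solve $\varphi'=\sqrt{2G(\varphi)}$ with values in $(s_0,1)$. Then $\varphi''+f(\varphi)=0$. Since $G(s)=O((1-s)^2)$, the function $\varphi$ is defined up to $+\infty$ and tends to $1$ there.

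If $f(s_0)=0$, then $G(s)=O((s-s_0)^2)$, so $\varphi$ is defined on all of $\mathbb R$. Otherwise $s_0>0$ and $s_0$ is a simple zero of $G$. Then $\varphi$ reaches $s_0$ at a finite point with zero slope, and we extend it by even reflection. In both cases $u(x,t)=\varphi(x_1)$ is the required solution.

For the example, take $f=-G'$ with $G(s)=(1-s)^2(1-2s)^2(1+6s)$. Then $f(0)=f(1)=0$, $f'(1)=-14$ and $\int_0^1f=1$, but $G(\frac12)=0$. ∎
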